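# The Landau–Lifshitz–Gilbert limit of kinetic alignment with precession: convergence for general data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond and Liu formally derived a hydrodynamic system, containing the Landau–Lifshitz–Gilbert (LLG) equation, from a kinetic alignment model with precession. They assumed that the kinetic solutions exist and converge smoothly, and that the resulting viscosity is nonnegative. We remove these assumptions on the torus. For the full nonlinear, nonlocal model and all smooth data with nonvanishing flux, we prove convergence in every $C^n$ norm for as long as the limit stays smooth. After an initial layer the rate is $O(\varepsilon)$, which is optimal. The viscosity is always positive. We also justify the purely local limit for analytic data.

## 1. Introduction

### 1.1 The models

Let $x\in\mathbb T^3$, $v\in\mathbb S^2$, and fix $d>0$, $c\ge0$, $\alpha\in\mathbb R$. Write $\rho_f=\int f\,dv$, $j_f=\int vf\,dv$, $\Omega_f=j_f/|j_f|$, and
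$$B(w)f=\nabla_v\cdot\big[(-P_{v^\perp}w+\alpha\,w\times v)f\big],\qquad Q_\omega=d\Delta_v+B(\omega),\qquad \mathcal Q(f)=Q_{\Omega_f}f .$$
The weakly nonlocal model of [DL], before any Taylor expansion, is
$$\partial_tf+cv\cdot\nabla_xf=\frac1\varepsilon Q_\omega f,\qquad \omega=\frac{J_\varepsilon[f]}{|J_\varepsilon[f]|},\qquad J_\varepsilon[f]=K_\eta*j_f-\varepsilon\nabla\Phi_\eta*\rho_f. \tag{1}$$
Here $\eta=\sqrt\varepsilon$, $K_\eta=\eta^{-3}K(\cdot/\eta)$, and $\Phi_\eta$ is defined likewise.

We assume that $K,\Phi$ are radial on $\mathbb R^3$, that $K\ge0$ has bounded variation and integral $1$, and that $\Phi$ is Lipschitz. We also assume $|K|+|\Phi|+|\nabla\Phi|\le C_n(1+|x|)^{-n}$ for every $n$. Vicsek's kernel, the normalized indicator of a ball, is allowed. Set $k=\frac16\int K|x|^2$ and $\phi=\int\Phi$.

The local model of [DL] is
$$\partial_tf+cv\cdot\nabla_xf=\varepsilon^{-1}\mathcal Q(f). \tag{2}$$

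For a unit vector $\Omega$, let $F_\Omega\propto e^{v\cdot\Omega/d}$ be the von Mises–Fisher probability density and put $\langle\psi\rangle=\int\psi F_\Omega\,dv$. Let $(\theta,\varphi)$ be spherical coordinates about $\Omega$, and let $P=P_{\Omega^\perp}$. Complex numbers act on $\Omega^\perp$ by $iu=\Omega\times u$. Define
$$Hy=-\frac d{\sin\theta}(\sin\theta\,y')'+\sin\theta\,y'+\frac{d\,y}{\sin^2\theta}.$$
Let $y(\theta)$ solve $(H+i\alpha)y=\sin\theta$, with $ye^{i\varphi}$ smooth on $\mathbb S^2$, and set
$$c_1=\langle\cos\theta\rangle,\qquad \sigma=\frac{\langle y\sin\theta\cos\theta\rangle}{\langle y\sin\theta\rangle},\qquad \gamma=\gamma_1+i\gamma_2=\frac{\langle\sin^2\theta\rangle}{\langle y\sin\theta\rangle}.$$
The limit system, with $|\Omega|=1$, is
$$\begin{aligned}&\partial_t\rho+cc_1\nabla\cdot(\rho\Omega)=0,\\ &\rho\big(\partial_t\Omega+c\sigma(\Omega\cdot\nabla)\Omega\big)+cd\,P\nabla\rho=\gamma P\Big(k\Delta(\rho\Omega)-\frac\phi{c_1}\nabla\rho\Big).\end{aligned} \tag{3}$$

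This is the system of [DL] after two corrections to the arXiv version. First, $(\Omega\times v)\cdot\nabla_v$ equals $\partial_\varphi$, not $\sin\theta\,\partial_\varphi$. Second, the coefficients of [DL] then satisfy $c_2e^{i\delta}=\bar\sigma$, so the convective $\sin\delta$ term there should have the opposite sign.

### 1.2 Previous results

Theorems 3.1 and 5.1 of [DL] identify the local and nonlocal limits using the generalized collision invariants of Degond and Motsch [DM]. Both assume that $f^\varepsilon$ converges "as smoothly as needed". Theorem 5.1 also assumes $\gamma_1\ge0$.

The strongest convergence results I know for this family are those of Jiang, Xiong and Zhang [JXZ] and, with a coupled fluid, Jiang, Luo and Zhang [JLZ]. I refer to their arXiv versions. They treat $\alpha=0$, the Taylor-truncated interaction, and well-prepared data. Both work in the class $j_{f^\varepsilon}=j_{f_0}$, where $f_0$ is the limit. This prescribes the alignment direction and makes the collision operator linear. The constraint is not preserved in general: apply (12) below to $F_\Omega+\delta(3\cos^2\theta-1)$.

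For $\alpha=0$, local existence results for the limit system are in [DLMP, JLZ], and exponential relaxation in the spatially homogeneous case is due to Figalli, Kang and Morales [FKM]. Rigorous limits for the related Doi–Onsager equation are proved in [WZZ, LW]. I know of no convergence theorem for (1) or (2) with $\alpha\ne0$, and none for $\alpha=0$ without a constraint on the solution.

### 1.3 New results

**Theorem A (coefficients).** For all $d>0$ and $\alpha\in\mathbb R$,
$$\gamma=2d+i\alpha+\sigma,\qquad \max(1,2d)<\gamma_1<1+2d,\qquad \gamma_2=\kappa\alpha\ \text{ for some }\kappa=\kappa(d,\alpha)>1 .$$

Call $f^{\rm in}\in C^\infty(\mathbb T^3\times\mathbb S^2)$ *admissible* if $f^{\rm in}\ge0$ and $j_{f^{\rm in}}$ vanishes nowhere. No closeness to equilibrium is required. Lemma 2 shows that the solution of
$$\partial_\tau p=\mathcal Q(p),\qquad p(0)=f^{\rm in} \tag{4}$$
converges to a smooth local equilibrium $\rho^{\rm in}F_{\Omega^{\rm in}}$, with $\rho^{\rm in}=\rho_{f^{\rm in}}$.

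**Theorem B (main theorem).** Let $f^{\rm in}$ be admissible. System (3) has a unique maximal smooth solution on an interval $[0,T_*)$ with data $(\rho^{\rm in},\Omega^{\rm in})$. For each $T<T_*$ there is $\varepsilon_0>0$ such that the following hold for $\varepsilon\le\varepsilon_0$.

1. Equation (1) has a unique smooth solution $f^\varepsilon\ge0$ on $[0,T]$ with datum $f^{\rm in}$ and $J_\varepsilon[f^\varepsilon]\neq0$. For some $\lambda>0$ and every $n$,
$$\|f^\varepsilon(t)-\rho F_\Omega(t)\|_{C^n(\mathbb T^3\times\mathbb S^2)}\le C_n\big(\varepsilon+e^{-\lambda t/\varepsilon}\big).$$
2. There are smooth profiles $f_l$, with $f_0=\rho F_\Omega$, and exponentially decaying profiles $g_l$ such that, for all $n,N$,
$$\sup_{t\le T}\Big\|f^\varepsilon(t)-\sum_{l=0}^N\varepsilon^l\big(f_l(t)+g_l(t/\varepsilon)\big)\Big\|_{C^n}\le C_{n,N}\,\varepsilon^{N+1}.$$
3. If $c=0$ and $\rho^{\rm in}\equiv1$, the limit is the LLG equation
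$$\partial_t\Omega=-k\gamma_1\,\Omega\times(\Omega\times\Delta\Omega)+k\gamma_2\,\Omega\times\Delta\Omega .$$
In this case the error in part 1 is of exact order $\varepsilon$ at each $t\in(0,T]$ for which $\Omega(t)$ is not a harmonic map.

For the local model the limit is (3) with $k=\phi=0$. Linearize it at a constant state. A transverse perturbation $w$ depending only on $x_3=x\cdot\Omega$ solves $\partial_tw+c\sigma\partial_3w=0$. Theorem A gives $\operatorname{Im}\sigma=(\kappa-1)\alpha$, so this equation is ill-posed in Sobolev spaces whenever $c\alpha\ne0$. We therefore take analytic data.

**Theorem C (local model).** Let $f^{\rm in}$ be admissible and real analytic as a map $\mathbb T^3\to L^2(\mathbb S^2)$. There are $T,C,\lambda>0$ such that, for every $\varepsilon\in(0,1]$, equation (2) has a solution on $[0,T]$ with datum $f^{\rm in}$, analytic in $x$ and with nonvanishing flux, satisfying
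$$\sup_x\|f^\varepsilon(t,x)-\rho F_\Omega(t,x)\|_{L^2(\mathbb S^2)}\le C\big(\varepsilon+e^{-\lambda t/\varepsilon}\big).$$
Here $(\rho,\Omega)$ solves (3) with $k=\phi=0$ and data $(\rho^{\rm in},\Omega^{\rm in})$.

The proof of Theorem B follows the classical scheme of a Hilbert expansion and a remainder estimate [C]. The main new ingredient is an energy that is equivalent to the $L^2$ norm uniformly in $\varepsilon$ and controls the feedback of the remainder on the alignment direction (Section 6). Constants are independent of $\varepsilon$ unless indicated.

## 2. The collision operator

Fix $\Omega$ and write $F=F_\Omega$, $Q=Q_\Omega$. Then
$$Qg=d\nabla_v\cdot\big(F\nabla_v(g/F)\big)+\alpha\partial_\varphi g,\qquad Q^*=d\Delta_v-\sin\theta\,\partial_\theta-\alpha\partial_\varphi .$$
The identity $\langle Q^*\cos\theta\rangle=0$ gives $\langle\sin^2\theta\rangle=2dc_1$. Put $(g,g')_\Omega=dc_1\int gg'/F\,dv$. Then
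$$(Qg,g)_\Omega=-d^2c_1\int F|\nabla_v(g/F)|^2dv,\qquad (Qg,g)_\Omega\le-\nu\|g\|_{H^1}^2\ \text{ if }\rho_g=0, \tag{5}$$
where $\nu>0$ comes from Poincaré's inequality.

Thus the elliptic operator $Q$ has kernel $\mathbb RF$ and is invertible on functions of mean zero. The operator $Q^*$ commutes with $\partial_\varphi$, and $Q^*(ye^{i\varphi})=-e^{i\varphi}(H+i\alpha)y$. Hence the function $y$ of Section 1.1 exists and is unique. Also $\operatorname{Re}\langle y\sin\theta\rangle=\langle\bar yHy\rangle>0$, so $\sigma$ and $\gamma$ are well defined.

**Proof of Theorem A.** The operator $H$ is symmetric for $\langle\cdot\rangle$, and $H\sin\theta=(2d+\cos\theta)\sin\theta$. Testing the equation for $y$ against $\sin\theta$ gives $\gamma=2d+i\alpha+\sigma$.

Put $z_0=\sin\theta/\langle\sin^2\theta\rangle^{1/2}$ and $z=\gamma y/\langle\sin^2\theta\rangle^{1/2}$. Then $(H+i\alpha)z=\gamma z_0$, and $z=z_0+z_1$ with $\langle z_0z_1\rangle=0$. Since $z_0$ is not an eigenfunction of $H$, we have $z_1\ne0$. Testing against $\bar z$ gives
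$$\gamma=\langle\bar zHz\rangle+i\alpha\kappa,\qquad \kappa=\langle|z|^2\rangle>1 .$$
Testing against $z_0$ and against $\bar z_1$ gives
$$\gamma_1=\langle z_0Hz_0\rangle-\langle\bar z_1Hz_1\rangle<2d+1 .$$

For smooth $\chi>0$ on $(0,\pi)$ and $\psi\in C_c^\infty(0,\pi)$, integration by parts gives the ground-state identity
$$\langle\bar\psi H\psi\rangle=\langle|\psi|^2H\chi/\chi\rangle+d\langle\chi^2|(\psi/\chi)'|^2\rangle .$$
Direct calculation shows that
$$\frac{H\chi}\chi=1\ \text{ for }\chi=\tan\frac\theta2,\qquad \frac{H\chi}\chi=2d+\frac{3\sin^2\theta}{16d}\ \text{ for }\chi=e^{-\cos\theta/(4d)}\sin\theta .$$
Since $z=O(\sin\theta)$ and $z'$ is bounded, cutoffs of $z$ at the poles converge to $z$ in the form norm. Therefore $\gamma_1\ge\kappa\max(1,2d)$. ∎

We next describe the linearized operator. For $w\in\mathbb R^3$ put $\mathcal Ew=(dc_1)^{-1}(v\cdot Pw)F$. Then $j_{\mathcal Ew}=Pw$ and $(g,\mathcal Ew)_\Omega=j_g\cdot Pw$. So every $g$ has the orthogonal decomposition
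$$g=rF+\mathcal Eu+h,\qquad r=\rho_g,\quad u=Pj_g,\quad \rho_h=0,\quad Pj_h=0. \tag{6}$$
Differentiating $Q_\omega F_\omega=0$ along the unit sphere gives
$$B(w)F=-c_1Q\mathcal Ew\qquad(w\perp\Omega). \tag{7}$$
Hence the derivative of $\mathcal Q$ at $\rho F$ is $\mathcal Lg=Q(g-\mathcal Eu)=Qh$.

Define $\mathcal Gg=\gamma\int ye^{i\varphi}g\,dv\in\mathbb C\simeq\Omega^\perp$. This vector is independent of the origin of $\varphi$, and the kernel of $\mathcal G$ is smooth in $(\Omega,v)$. From the definitions, for $u\perp\Omega$,
$$\mathcal GF=0,\qquad\mathcal G\mathcal Eu=u,\qquad\mathcal G(\cos\theta\,\mathcal Eu)=\sigma u,\qquad\mathcal GQg=-\gamma Pj_g. \tag{8}$$
With $\Lambda g=(\rho_g,\mathcal Gg)$, we obtain
$$\ker\mathcal L=\{rF+\mathcal Eu\},\qquad\operatorname{Ran}\mathcal L=\ker\Lambda,\qquad\|g\|_{L^2}\simeq\|h\|_{L^2}+|\Lambda g|. \tag{9}$$
For the middle statement, (8) gives $\Lambda\mathcal L=0$. Conversely, if $\Lambda s=0$, solve $Qh=s$ with $\rho_h=0$. Then (8) forces $Pj_h=0$, so $\mathcal Lh=s$. This solution depends smoothly on parameters. The interpretation of generalized collision invariants through the linearized operator also appears in [ABCD].

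We will use one parabolic estimate repeatedly. If $\partial_\tau z=Q_{\omega(\tau)}z+s$ with $|\omega|\le1$, then on $\mathbb S^2$
$$\frac d{d\tau}\|z\|_{H^n}^2+\|z\|_{H^n}^2\le C_n\big(\|z\|_{L^1}^2+\|s\|_{H^{n-1}}^2\big). \tag{10}$$
This follows from the energy identity, the boundedness of $B(\omega):H^n\to H^{n-1}$, and the inequality $\|z\|_{H^n}\le\delta\|z\|_{H^{n+1}}+C_\delta\|z\|_{L^1}$.

## 3. The limit system

**Lemma 1.** For smooth data with $\rho>0$ and $|\Omega|=1$, system (3) has a unique maximal smooth solution. On any compact interval $[0,T]$ of existence, its linearization has a smooth solution for all smooth data and sources whose vector components are orthogonal to $\Omega$. The vector component of this solution is orthogonal to $\Omega$.

**Proof.** With $q=\log\rho$, the system becomes
$$\begin{aligned}\partial_tq&=-cc_1(\Omega\cdot\nabla q+\nabla\cdot\Omega),\\ \partial_t\Omega&=k\gamma_1(\Delta\Omega+|\nabla\Omega|^2\Omega)+k\gamma_2\sum_l\partial_l(\Omega\times\partial_l\Omega)+\Omega\times G(\Omega,\nabla\Omega,\nabla q),\end{aligned}$$
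where $G$ is a polynomial. Consider it for unconstrained $W=(q,\Omega)\in\mathbb R^4$. For integers $n\ge3$,
$$\frac d{dt}\|W\|_{H^n}^2+k\gamma_1\|\nabla\Omega\|_{H^n}^2\le C_n(\|W\|_{W^{1,\infty}})\big(1+\|W\|_{H^n}^2\big).$$
Indeed, the top-order part of the $\gamma_2$ term vanishes by antisymmetry. Its commutator, and the transport term for $q$, are handled by Moser's inequalities. The first-order terms in the second equation are estimated in $H^{n-1}$ and paired with $\Omega\in H^{n+1}$. Since $\gamma_1>0$, Young's inequality absorbs every factor $\|\nabla\Omega\|_{H^n}$, including the one from $\nabla\cdot\Omega$.

The estimate holds for Fourier–Galerkin approximations. It gives a smooth solution on an interval depending only on the $H^3$ norm of the data. The same integrations by parts give an $L^2$ estimate for differences, hence uniqueness. For the linearized system they give linear $H^n$ estimates, hence solvability on all of $[0,T]$.

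Finally, $\xi=|\Omega|^2-1$ solves $\partial_t\xi=k\gamma_1(\Delta\xi+2|\nabla\Omega|^2\xi)$, so it stays zero. If $w$ is the vector component of a linearized solution with tangent source, linearizing this identity shows that $\Omega\cdot w$ solves the same equation. It therefore also stays zero. ∎

## 4. The initial layer

Call a function of $(\tau,x,v)$ *tempered* if each of its $C^n_{x,v}$ norms grows at most polynomially in $\tau$. Call it *decaying* if all these norms are $O(e^{-\lambda\tau})$ for one $\lambda>0$. By Sobolev interpolation, a tempered function that is exponentially small in $H^{-2}(\mathbb T^3\times\mathbb S^2)$ is decaying.

**Lemma 2.** Let $f^{\rm in}$ be admissible.

(a) The solution $p$ of (4) is global, and $\inf_{\tau,x}|j_p|>0$. There is a smooth unit field $\Omega^{\rm in}$ such that $p-\rho^{\rm in}F_{\Omega^{\rm in}}$ is decaying.

(b) Suppose that $z(0)$ is smooth, $s$ is decaying, and
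$$\partial_\tau z=D\mathcal Q(p)z+s. \tag{11}$$
Then $z-z_\infty$ is decaying for some smooth $z_\infty\in\ker\mathcal L$, where $\mathcal L$ is taken at $\Omega^{\rm in}$.

**Proof.** *Step 1: relaxation, uniformly in $x$.* While $j_p\ne0$, equation (4) is semilinear parabolic. It has a local nonnegative solution depending smoothly on $x$. Mass is conserved, so (10) bounds $p$ in every $H^n_v$, uniformly in $\tau$ and $x$. Since $\Omega_p\times j_p=0$,
$$\partial_\tau j_p=-2dj_p+\int P_{v^\perp}\Omega_p\;p\,dv,\qquad\partial_\tau|j_p|=-2d|j_p|+\int\big(1-(v\cdot\Omega_p)^2\big)p\,dv. \tag{12}$$
The last integral has a positive lower bound, because $p$ is bounded above and its mass is bounded below. Thus $|j_p|$ is bounded below and $p$ is global.

We now use the entropy argument of [FKM]. Put $\Pi=\rho^{\rm in}F_{\Omega_p}$. For $\tau>0$ we have $p>0$ and
$$\frac d{d\tau}\int p\log\frac p\Pi\,dv=-d\int p\Big|\nabla_v\log\frac p\Pi\Big|^2dv .$$
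The motion of $\Pi$ contributes nothing because $j_p\cdot\partial_\tau\Omega_p=0$. The precession contributes nothing because it generates rotations preserving $\Pi$.

The logarithmic Sobolev inequality on $\mathbb S^2$ persists under a change of density bounded above and below [HS]. So the entropy decays exponentially. By Pinsker's inequality and interpolation, so does $\|p-\Pi\|_{L^2_v}$. By (12), $|\partial_\tau\Omega_p|\le C\|p-\Pi\|_{L^1_v}$. Hence $\Omega_p$ converges exponentially to a limit $\Omega^{\rm in}(x)$.

*Step 2: the linear equation at fixed $x$.* We have
$$D\mathcal Q(p)z=Q_{\Omega_p}z+B\big(P_{\Omega_p^\perp}j_z/|j_p|\big)p .$$
By Step 1, $\mathcal B(\tau)=D\mathcal Q(p)-\mathcal L$ has norm $O(e^{-\lambda\tau})$ from $L^2_v$ to $H^{-1}_v$. Decompose $z$ as in (6), relative to $\Omega^{\rm in}$. In the norm of $(\cdot,\cdot)_{\Omega^{\rm in}}$, (5) and $\Lambda\mathcal L=0$ give, for some $\nu'>0$,
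$$\frac d{d\tau}\|h\|^2+\nu'\|h\|^2\le C\big(e^{-2\lambda\tau}\|z\|^2+\|s\|^2\big),\qquad|\partial_\tau\Lambda z|\le C\big(e^{-\lambda\tau}\|z\|+\|s\|\big). \tag{13}$$
By (9) and Gronwall's inequality, for any source $s$,
$$\|z(\tau)\|\le C\big(\|z(0)\|+\|s\|_{L^1(0,\tau;L^2_v)}+\|s\|_{L^2(0,\tau;L^2_v)}\big). \tag{14}$$
Together with (10), this shows that polynomial bounds for $s$ in all $H^n_v$ imply polynomial bounds for $z$ in all $H^n_v$.

*Step 3: derivatives in $x$.* Each derivative $\partial_x^\beta p$, $\beta\neq0$, solves (11) with a source that is polynomial in lower $x$-derivatives of $p$, $\nabla_vp$ and $j_p$, with bounded coefficients. By induction, $p$ is tempered. Then $\partial_\tau p=\mathcal Q(p)$ is tempered and exponentially small in $H^{-2}$, so it is decaying. Integration in $\tau$ proves (a).

The same induction shows that $z$ in (b) is tempered. By (14) it is bounded in $L^\infty_xL^2_v$, and by (13) its component $h$ is exponentially small. Hence $\partial_\tau z=Qh+\mathcal Bz+s$ is exponentially small in $H^{-2}$, and therefore decaying. The limit $z_\infty$ has $h=0$, so it lies in $\ker\mathcal L$. ∎

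## 5. Approximate solutions

Let $U=(\rho,\Omega)$ solve (3) on $[0,T]$ with data $(\rho^{\rm in},\Omega^{\rm in})$. Put $f_0=\rho F_\Omega$ and $g_0=p-f_0(0)$. With $\lambda$ a decay rate for $g_0$, set
$$m(t)=\varepsilon+e^{-\lambda t/\varepsilon},\qquad\text{so that}\qquad\int_0^T\frac m\varepsilon\,dt\le T+\frac1\lambda .$$
Write (1) as $\varepsilon\partial_tf=\mathcal V_\varepsilon(f)$, and define the residual $\mathcal R_\varepsilon(f)=\partial_tf-\varepsilon^{-1}\mathcal V_\varepsilon(f)$.

**Proposition 3.** There are smooth $f_l$ on $[0,T]$ and decaying $g_l$ with the following property. For every $N$ and all small $\varepsilon$, the function
$$f^{(N)}(t)=\sum_{l=0}^N\varepsilon^l\big(f_l(t)+g_l(t/\varepsilon)\big)$$
satisfies $f^{(N)}(0)=f^{\rm in}$ and $|J_\varepsilon[f^{(N)}]|\ge j_*>0$. In every $C^n_{x,v}$, uniformly on $[0,T]$,
$$f^{(N)}-f_0=O(m),\qquad\mathcal R_\varepsilon(f^{(N)})=O(\varepsilon^N).$$

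**Proof.** The kernels are even and have moments of all orders. So on smooth functions $J_\varepsilon$ has an expansion to any order in powers of $\varepsilon$, with differential operators as coefficients:
$$J_\varepsilon[f]=j_f+\varepsilon(k\Delta j_f-\phi\nabla\rho_f)+\cdots .$$

*Step 1: the outer expansion.* For arbitrary smooth $U=(\rho,\Omega)$ and $b(t,x,v)$, there is an expansion $\mathcal R_\varepsilon(\rho F_\Omega+\varepsilon b)\sim\sum_{l\ge0}\varepsilon^l\mathcal S_l(U,b)$. By (7),
$$\mathcal S_0(U,b)=(\partial_t+cv\cdot\nabla)(\rho F)+Q\mathcal E\ell-\mathcal Lb,\qquad\ell=P\big(kc_1\Delta(\rho\Omega)-\phi\nabla\rho\big). \tag{15}$$
The part of the first term that is odd under $\varphi\mapsto\varphi+\pi$ is
$$c_1\mathcal E(\rho\,\partial_t\Omega+cd\nabla\rho)+cc_1\rho\cos\theta\;\mathcal E\big((\Omega\cdot\nabla)\Omega\big),$$
and $\mathcal G$ annihilates the even part. Thus (8) gives
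$$\Lambda\mathcal S_0(U,b)=\mathcal N(U), \tag{16}$$
where $\mathcal N(U)$ is the left side minus the right side of (3), with the second line multiplied by $c_1$.

Now take $U$ to be our solution. By (9) there is a smooth $b_0$ with $\mathcal S_0(U,b_0)=0$. Differentiate (16) with respect to $U$ at this point. The derivative of $\Lambda$ multiplies $\mathcal S_0=0$, so $\Lambda D_U\mathcal S_0=D\mathcal N(U)$.

Substitute the formal series
$$\rho^\varepsilon=\rho+\sum_{l\ge1}\varepsilon^lr_l,\qquad\Omega^\varepsilon=\frac{\Omega+\sum_{l\ge1}\varepsilon^lw_l}{|\Omega+\sum_{l\ge1}\varepsilon^lw_l|},\qquad b^\varepsilon=\sum_{l\ge0}\varepsilon^lb_l,$$
with $w_l\perp\Omega$. At order $l\ge1$ we must solve
$$D_U\mathcal S_0\,(r_l,w_l)-\mathcal Lb_l=S_l,$$
where $S_l$ is determined by the earlier stages. Solve $D\mathcal N(U)(r_l,w_l)=\Lambda S_l$ by Lemma 1, with any initial data. Then obtain $b_l$ from (9).

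Define $f_l$ by $\rho^\varepsilon F_{\Omega^\varepsilon}+\varepsilon b^\varepsilon=\sum\varepsilon^lf_l$. Then
$$f_l=r_lF+c_1\rho\,\mathcal Ew_l+\tilde f_l,$$
where $\tilde f_l$ is determined by the earlier stages. So at stage $l$ we may prescribe $f_l(0)-\tilde f_l(0)\in\ker\mathcal L$ freely.

*Step 2: matching.* Write $f^o=\sum\varepsilon^lf_l$ and $g^\varepsilon=\sum\varepsilon^lg_l$, and put
$$Z(\varepsilon,t,\tau)=\partial_\tau g^\varepsilon(\tau)-\mathcal V_\varepsilon\big(f^o(t)+g^\varepsilon(\tau)\big)+\mathcal V_\varepsilon\big(f^o(t)\big).$$
We require the formal expansion of $Z(\varepsilon,\varepsilon\tau,\tau)$ to vanish. Order zero is (4). Order $l\ge1$ reads
$$\partial_\tau g_l=D\mathcal Q(p)\big(g_l+f_l(0)\big)-\mathcal Lf_l(0)+s_l. \tag{17}$$
The source $s_l$ depends only on profiles of index less than $l$. Its explicit dependence on $\tau$ is polynomial, and it vanishes when $g_0,\dots,g_{l-1}$ vanish. Hence it is decaying.

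Solve (11) with source $\mathcal B\tilde f_l(0)+s_l$ and datum $-\tilde f_l(0)$. Using Lemma 2(b), choose
$$f_l(0)=\tilde f_l(0)+z_\infty,\qquad g_l=z-z_\infty .$$
Then $g_l$ is decaying, (17) holds, and $f_l(0)+g_l(0)=0$. This defines all profiles inductively.

*Step 3: the residual.* Truncate both series at order $N$. We have $f^o(t)+g^\varepsilon(\tau)=p(\tau)+O(t+\varepsilon)$. Its flux is therefore bounded below for all $\tau$, provided $t\le t_0$ and $t_0,\varepsilon$ are small. For $t\ge t_0$, we have $f^{(N)}=f_0+O(\varepsilon)$. This gives $j_*$.

Replace $J_\varepsilon$ by its Taylor polynomial of degree $N$. This changes $\mathcal V_\varepsilon(f^{(N)})$ by $O(\varepsilon^{N+1})$ and makes $Z$ smooth in $\varepsilon$. Now
$$\varepsilon\mathcal R_\varepsilon(f^{(N)})=\varepsilon\mathcal R_\varepsilon(f^o)+Z(\varepsilon,t,t/\varepsilon),$$
and the first term is $O(\varepsilon^{N+1})$ by Step 1.

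For $t\le t_0$, all derivatives of $Z$ in $(\varepsilon,t,x,v)$ are $O(e^{-\lambda'\tau})$ for some $\lambda'>0$. Taylor's formula and Step 2 give
$$Z(\varepsilon,\varepsilon\tau,\tau)=O\big(\varepsilon^{N+1}(1+\tau)^{N+1}e^{-\lambda'\tau}\big)\qquad(\varepsilon\tau\le t_0).$$
For $t\ge t_0$, we have $Z(\varepsilon,t,t/\varepsilon)=O(e^{-\lambda't_0/\varepsilon})$. ∎

## 6. Uniform stability

For functions of $x$, let $(\cdot,\cdot)$ be the $L^2$ product. For functions of $(x,v)$, let it be $\int(\cdot,\cdot)_{\Omega(t,x)}dx$. Write $\|\cdot\|$ for the associated norms and $\|\cdot\|_V$ for the $L^2_xH^1_v$ norm. The weight is smooth and bounded above and below.

Let $\mathsf K$ be convolution with $K_\eta$, and let $\mathsf D=(1-\mathsf K)/\varepsilon$. Put
$$[w]^2=(\mathsf Dw,w)=\frac1{2\varepsilon}\int_{\mathbb T^3}\int_{\mathbb R^3}K_\eta(x-x')|w(x)-w(x')|^2dx'dx,\qquad\|w\|_+^2=\|w\|^2+[w]^2 .$$
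Let $\|\cdot\|_-$ be the dual norm. The operator $\mathsf K$ is a contraction for $\|\cdot\|$ and for $\|\cdot\|_+$.

**Lemma 4.** For any smooth matrix field $M(x)$:

(a) $\|w\|_+\le C\eta^{-1}\|w\|$, $\ \|w\|\le C\eta^{-1}\|w\|_-$, $\ \|(1-\mathsf K)w\|^2\le2\varepsilon[w]^2$, and $\|Mw\|_\pm\le C\|w\|_\pm$.

(b) $\|\nabla\mathsf Kw\|+\|\nabla\Phi_\eta*w\|\le C[w]$.

(c) $\|[\mathsf D,M]w\|\le C\|w\|_+$ and $\|[\mathsf D,M]w\|_-\le C\|w\|$.

**Proof.** Part (a) follows from $0\le1-\mathsf K\le2$, the double integral, and duality.

For (b), we have $1-\hat K(\xi)\ge C^{-1}\min(1,|\xi|^2)$. This follows from Taylor's formula near zero, and elsewhere from $K\ge0$ and the Riemann–Lebesgue lemma. Both kernels have bounded variation, so $|\xi|(|\hat K|+|\hat\Phi|)\le C\min(1,|\xi|)$. Now apply Plancherel's theorem.

For (c), write
$$[\mathsf D,M]w(x)=(\mathsf DM)(x)\,w(x)-\frac1\varepsilon\int K_\eta(x-x')\big(M(x')-M(x)\big)\big(w(x')-w(x)\big)dx'.$$
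Since $K$ is even, $|\mathsf DM|\le C$. Since $\int K_\eta|x|^2=6k\varepsilon$, Cauchy–Schwarz bounds the $L^2$ norm of the second term by $C[w]$. The other estimate follows by duality. ∎

**Proposition 5.** Let $f$ be a smooth solution of (1) on $[0,T']\subset[0,T]$ with datum $f^{\rm in}$, and let $g=f-f^{(N)}$. Suppose that $\varepsilon$ is small and $\|J_\varepsilon[g]\|_{L^\infty}\le\varepsilon$ on $[0,T']$. Then $\|g\|\le C\varepsilon^N$ on $[0,T']$, with $C$ independent of $T'$.

**Proof.** *Step 1: the remainder equation.* Let $\omega$ and $\omega'$ be the alignment directions of $f$ and $f^{(N)}$, and put $R=\mathcal R_\varepsilon(f^{(N)})$. Then
$$\partial_tg+cv\cdot\nabla g=\varepsilon^{-1}\big[Qg+B(\omega-\Omega)g+B(\omega-\omega')f^{(N)}\big]-R .$$
Proposition 3 and the hypothesis give, pointwise,
$$\omega-\Omega=O(m),\qquad f^{(N)}=\rho F+O(m),\qquad\omega-\omega'=\frac{PJ_\varepsilon[g]}{c_1\rho}+O\big(m|J_\varepsilon[g]|\big).$$
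Also $\|J_\varepsilon[g]\|\le C\|g\|$. By (7), the right side of the equation therefore equals
$$\varepsilon^{-1}Q\big(g-\mathcal EJ_\varepsilon[g]\big)+\nabla_v\cdot X-R,\qquad\text{with }\ \|X\|\le C\frac m\varepsilon\|g\| .$$

Decompose $g$ as in (6), and write $j_g=u+a\Omega$. Since $P\Omega=0$,
$$PJ_\varepsilon[g]=u-\varepsilon(P\mathsf Du+\zeta),\qquad\zeta=P[\mathsf D,\Omega]a+P\nabla\Phi_\eta*r .$$
By Lemma 4, $\|\zeta\|_-\le C\|g\|$ and $\|\zeta\|\le C\eta^{-1}\|g\|$. Set $\mu=h+\varepsilon\mathcal E\mathsf Du$. We obtain
$$\partial_tg+cv\cdot\nabla g=\varepsilon^{-1}Q\mu+Q\mathcal E\zeta+\nabla_v\cdot X-R, \tag{18}$$
where
$$\rho_\mu=0,\qquad Pj_\mu=\varepsilon P\mathsf Du,\qquad\|\mu\|^2=\|h\|^2+\varepsilon^2\|P\mathsf Du\|^2. \tag{19}$$
Below we abbreviate $\mathcal Y=(m/\varepsilon)\|g\|^2+\|R\|^2$ and use $\varepsilon\le m\le2$.

*Step 2: the first energy.* Define
$$E_1=\|g\|^2-(\mathsf Ku,u)=dc_1\|r\|^2+\|h\|^2+\varepsilon[u]^2 .$$
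This is the analogue of the linearized free energy used in [WZZ]. The weight and $P$ are smooth in $t$, so
$$\tfrac12\dot E_1=(\partial_tg,\;g-\mathcal E\mathsf Ku)+O(\|g\|^2),\qquad g-\mathcal E\mathsf Ku=rF+\mu .$$
For the transport term, use the first form of the test function and integrate by parts in $x$. By Lemma 4(b),
$$|(v\cdot\nabla g,\;g-\mathcal E\mathsf Ku)|\le C\|g\|\big(\|g\|+[u]\big).$$
For the first three terms on the right of (18), use the second form. They have zero mean in $v$, so they are orthogonal to $rF$. By (5), their contribution is at most
$$-\frac\nu\varepsilon\|\mu\|_V^2+C\Big(\frac1\eta+\frac m\varepsilon\Big)\|g\|\,\|\mu\|_V .$$
Young's inequality gives
$$\dot E_1+\frac\nu\varepsilon\|\mu\|_V^2\le C\|g\|[u]+C\mathcal Y. \tag{20}$$

*Step 3: the second energy.* The energy $E_1$ does not control the low frequencies of $u$, and (20) does not dissipate $[u]^2$. Both are supplied by
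$$E_2=\|\mathsf Kw\|^2,\qquad w=\mathcal Gg=u+\mathcal Gh .$$
Apply $\mathcal G$ to (18). By (8), (19), and the smoothness of the kernel of $\mathcal G$,
$$\partial_tw=-\gamma P\mathsf Du-\gamma\zeta+\nabla_x\cdot Y+Y',\qquad\|Y\|\le C\|g\|,\quad\|Y'\|\le C\Big(\frac m\varepsilon\|g\|+\|R\|\Big).$$
Pair this with $\mathsf K^2w$. By Lemma 4, the last three terms contribute at most $C\|g\|\|w\|_++C\mathcal Y$, and
$$\|w\|_+\le C\big(\|g\|+[u]+\eta^{-1}\|\mu\|\big).$$

For the first term, use
$$\mathsf K^2w-u=\mathsf K^2\mathcal Gh-\varepsilon(1+\mathsf K)\mathsf Du,\qquad\mathsf Du=P\mathsf Du+[\mathsf D,P]u .$$
By (19) and Lemma 4, $\|\mathsf K^2w-u\|\le C(\|\mu\|+\eta\|g\|)$. Hence
$$|(\gamma P\mathsf Du,\;\mathsf K^2w-u)|\le C\varepsilon^{-1}\|\mu\|^2+C\|g\|^2 .$$
With the antisymmetric matrix field $A=\Omega\times{}$, Lemma 4(c) gives
$$(\gamma P\mathsf Du,u)=\gamma_1[u]^2-\frac{\gamma_2}2\big([\mathsf D,A]u,u\big)\ge\gamma_1[u]^2-C\|u\|_+\|u\| .$$
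Combining these estimates with Young's inequality yields
$$\dot E_2+\gamma_1[u]^2\le\frac{C_1}\varepsilon\|\mu\|_V^2+C\mathcal Y. \tag{21}$$

*Step 4: conclusion.* Put $E=E_1+(\nu/C_1)E_2$. Since
$$\|u\|\le\|\mathsf Ku\|+\|(1-\mathsf K)u\|\le\|\mathsf Kw\|+C\|h\|+\sqrt{2\varepsilon}\,[u],$$
we have $E\simeq\|g\|^2$ uniformly in $\varepsilon$. Add (20) to $\nu/C_1$ times (21), and absorb $\|g\|[u]$ using $\gamma_1>0$. This gives
$$\dot E\le C\frac m\varepsilon E+C\varepsilon^{2N}.$$
Since $E(0)=0$ and $\int_0^Tm/\varepsilon\,dt\le C$, Gronwall's inequality finishes the proof. ∎

## 7. Proof of Theorem B

The assertion about (3) is Lemma 1.

**Existence for fixed $\varepsilon$.** Cauchy–Schwarz and the decay of the kernels give
$$\|J_\varepsilon[g]\|_{L^\infty}\le C\varepsilon^{-3/4}\|g\|. \tag{22}$$
For a prescribed unit field $\omega$, the linear equation in (1) preserves positivity. Its energy estimate gives $\|f(t)\|\le Ce^{Ct/\varepsilon}$. For two prescribed fields and the same datum, it gives
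$$\|f(t)-f'(t)\|^2\le C_\varepsilon\int_0^t\|\omega-\omega'\|_{L^\infty}^2\,dt' .$$
By (22), Picard iteration produces a unique local solution, which continues while $|J_\varepsilon[f]|$ stays bounded below. It is smooth. Indeed, by (22) the energy estimate for each $\partial_x^\beta f$ is linear in the top-order norm, and (10) then controls the $v$-derivatives.

**Convergence in $L^2$.** Let $N\ge2$ and $g=f-f^{(N)}$. As long as $\|J_\varepsilon[g]\|_{L^\infty}\le\varepsilon$, Proposition 5 and (22) give
$$\|J_\varepsilon[g]\|_{L^\infty}\le C\varepsilon^{N-3/4}\le\varepsilon/2$$
for small $\varepsilon$. Moreover $|J_\varepsilon[f]|\ge j_*/2$. By continuation, $f$ exists on $[0,T]$, we have $\omega-\Omega=O(m)$, and
$$\sup_{t\le T}\|f-f^{(N)}\|\le C_N\varepsilon^N\qquad(\varepsilon\le\varepsilon_N). \tag{23}$$
Take $\varepsilon_0=\varepsilon_2$.

**Higher derivatives.** Call a quantity *moderate* if it is $O(\varepsilon^{-L})$ on $[0,T]$ for some $L$. We claim that every Sobolev norm of $f$ is moderate.

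First argue by induction on $|\beta|$ for $z=\partial_x^\beta f$. It satisfies
$$\partial_tz+cv\cdot\nabla z=\varepsilon^{-1}(Qz+\nabla_v\cdot X_\beta),\qquad|X_\beta|\le Cm|z|+C\sum_{0\ne\beta'\le\beta}|\partial^{\beta'}\omega|\,|\partial^{\beta-\beta'}f| .$$
By the induction hypothesis and (22), derivatives of $\omega$ of order less than $|\beta|$ are moderate in $L^\infty$. So the sum is moderate in $L^2$, apart from a term bounded by $C|J_\varepsilon[z]|\,|f|$. Writing $f=f^{(2)}+(f-f^{(2)})$, we bound the norm of that term by
$$C\|J_\varepsilon[z]\|+C\varepsilon^2\|J_\varepsilon[z]\|_{L^\infty}\le C\eta^{-1}\|f\|_{H^{|\beta|-1}_xL^2_v}+C\eta\|z\| .$$
Here we used Lemma 4 and (22). The identity in (5) and Young's inequality now give
$$\frac d{dt}\|z\|^2\le C\|z\|^2+\frac C\varepsilon\|X_\beta\|^2\le C\frac m\varepsilon\|z\|^2+\text{(a moderate term)}.$$
Thus $\|z\|$ is moderate.

Next apply (10) to $\partial_x^\beta f$ in the time $\tau=t/\varepsilon$, treating transport and commutators as the source, and integrate in $x$. The $H^{n-1}_v$ norm of the source involves $H^{n-1}_v$ norms of $x$-derivatives of order $|\beta|+1$, and $H^n_v$ norms of $x$-derivatives of order less than $|\beta|$. Induction on $n$, and within it on $|\beta|$, proves the claim.

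Thus $\|f\|_{H^{2n}}\le C\varepsilon^{-L_n}$ for some $L_n\geq 0$. Interpolation with (23) gives
$$\|f-f^{(N')}\|_{H^n}\le C\varepsilon^{(N'-L_n)/2}$$
for every $N'\geq2$. The moderate bounds cover the range $\varepsilon_{N'}\le\varepsilon\le\varepsilon_0$. Take $N'$ large, and use $f^{(N')}-f^{(N)}=O(\varepsilon^{N+1})$ and Sobolev embedding. This proves part 2, and the case $N=0$ gives part 1.

**Optimality.** If $c=0$ and $\rho^{\rm in}\equiv1$, then $\rho\equiv1$ and (3) is the stated LLG equation. Equivalently, $c_1\partial_t\Omega=\gamma\ell$ with $\ell=kc_1P\Delta\Omega$. A direct calculation gives $Q\mathcal E\ell=-(2d+\cos\theta)\mathcal E\ell-\mathcal E(i\alpha\ell)$. By (15) and Theorem A,
$$\mathcal Lf_1=\mathcal Lb_0=\mathcal E(\gamma\ell)+Q\mathcal E\ell=\mathcal E(\sigma\ell)-\cos\theta\,\mathcal E\ell .$$
This function of $v$ is nonzero wherever $\ell\ne0$. So $f_1(t)\ne0$ unless $\Omega(t)$ is harmonic. For fixed $t>0$, part 2 gives $f^\varepsilon(t)-f_0(t)=\varepsilon f_1(t)+O(\varepsilon^2)$, which proves part 3. ∎

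## 8. Proof of Theorem C

We solve the collision dynamics exactly and treat transport by a Cauchy–Kovalevskaya argument, with weighted norms in the style of [W].

**Step 1: the complexified collision flow.** Let $\mathcal X=L^2(\mathbb S^2;\mathbb C)$, and let $\mathcal C\subset\mathcal X$ be the closure of the set of all $p(\tau,x,\cdot)$. By Lemma 2, $\mathcal C$ is compact and the flux does not vanish on it.

Near $\mathcal C$, put $\Omega_f=j_f/\sqrt{j_f\cdot j_f}$, with the bilinear dot product. Then $f\mapsto B(\Omega_f)f$ is holomorphic into $H^{-1}$. Picard iteration of Duhamel's formula shows that $\partial_\tau f=\mathcal Q(f)$ has a holomorphic local semiflow $\Psi_\tau$. Clearly $\Psi_\tau\mathcal C\subset\mathcal C$.

We claim that on a neighborhood of $\mathcal C$ the flow is global and bounded, and
$$\|\Psi_\tau-\Psi_\infty\|\le Ce^{-\lambda\tau}, \tag{24}$$
where $\Psi_\infty$ takes values in the manifold of complex equilibria $\rho F_\Omega$, $\Omega\cdot\Omega=1$.

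Suppose $f$ is within $\delta$ of a real equilibrium $\rho_*F_{\Omega_*}\in\mathcal C$, and write $f=\rho_fF_{\Omega_f}+h$. The identities for $F_\Omega$ extend analytically to complex $\Omega$. Hence $\rho_h=0$, $j_h\in\mathbb C\Omega_f$, and $\mathcal Q(f)=Q_{\Omega_f}h$. It follows that $|\partial_\tau\Omega_f|\le C\|h\|$ and
$$\partial_\tau h=Q_{\Omega_f}h-d^{-1}\rho_f\,(v\cdot\partial_\tau\Omega_f)F_{\Omega_f}.$$
Take the Hermitian product $(\cdot,h)_{\Omega_*}$. By (5), the first term has real part at most $-(\nu-C\delta)\|h\|_{H^1}^2$. The second equals
$$-c_1\rho_f\,\partial_\tau\Omega_f\cdot\overline{j_h}+O(\delta\|h\|^2)=O(\delta\|h\|^2),$$
because $\Omega_f\cdot\partial_\tau\Omega_f=0$ and $\overline{\Omega_f}-\Omega_f=O(\delta)$.

For small $\delta$, therefore, $h$ decays exponentially and $\Omega_f$ moves by at most $C\|h(0)\|$. Orbits that start sufficiently close stay in the $\delta$-ball and converge exponentially. All orbits from $\mathcal C$ come this close to an equilibrium by a common finite time. Continuity of the flow proves the claim.

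By Cauchy's estimates, on a smaller neighborhood $\mathcal U$ of $\mathcal C$ the maps $\Psi_\tau$ and $D\Psi_\tau$ are uniformly bounded and Lipschitz, and (24) also holds for $D\Psi_\tau$. Define $m(t)$ using the rate in (24).

**Step 2: forcing.** Let $W_\varepsilon(t;a,s)$ be the mild solution of $\partial_tf=\varepsilon^{-1}\mathcal Q(f)+s$ with $f(0)=a$. While it stays in $\mathcal U$, it satisfies the Alekseev–Gröbner formula
$$f(t)=\Psi_{t/\varepsilon}(a)+\int_0^tD\Psi_{(t-t')/\varepsilon}(f(t'))\,s(t')\,dt'. \tag{25}$$
For continuous $s$, this follows by differentiating $t'\mapsto\Psi_{(t-t')/\varepsilon}(f(t'))$. It extends to $s\in L^1_t\mathcal X$ by density. Define $W_0$ by the same integral equation with every $\Psi$ replaced by $\Psi_\infty$.

By (25), there is $\delta_0>0$ such that the solution stays in $\mathcal U$ whenever $\operatorname{dist}(a,\mathcal C)<2\delta_0$ and $\|s\|_{L^1_t\mathcal X}<2\delta_0$. On this set, $W_\varepsilon(t;\cdot,\cdot)$ is holomorphic and bounded, uniformly in $t$ and $\varepsilon\in[0,1]$. Its first two derivatives are therefore uniformly bounded on the corresponding set with $\delta_0$ in place of $2\delta_0$. Subtracting the two integral equations and applying Gronwall's inequality gives
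$$\|W_\varepsilon(t;a,s)-W_0(t;a,s)\|\le C\big(1+\sup\|s\|\big)\,m(t). \tag{26}$$

**Step 3: a fixed point.** Choose $r_0\le1$ such that $f^{\rm in}$ extends holomorphically to $|\operatorname{Im}x|<r_0$, with bounded gradient and values within $\delta_0$ of $\mathcal C$. For $r\le r_0$ and $L\ge1$, put $\varrho=r-|\operatorname{Im}x|-Lt$.

Consider continuous functions $s:\{t\ge0,\ \varrho>0\}\to\mathcal X$ that are holomorphic in $x$, with the norm $|s|_r=\sup\varrho^{1/2}\|s\|$. Cauchy's estimate gives $\|\nabla s\|\le C|s|_r\varrho^{-3/2}$. Hence
$$\int_0^t\|s\|\le\frac2L|s|_r,\qquad\int_0^t\|\nabla s\|\le\frac CL|s|_r\,\varrho^{-1/2}.$$
Define $\mathcal Z_\varepsilon s=-cv\cdot\nabla_x\big[W_\varepsilon(t;f^{\rm in}(x),s(\cdot,x))\big]$. The chain rule and Step 2 give $\|\mathcal Z_\varepsilon s\|\le C_0\big(1+\int_0^t\|\nabla s\|\big)$ and
$$\|\mathcal Z_\varepsilon s-\mathcal Z_\varepsilon s'\|\le C\int_0^t\|\nabla(s-s')\|+C\Big(1+\int_0^t\|\nabla s'\|\Big)\int_0^t\|s-s'\|. \tag{27}$$
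So for a large $L$, independent of $r$ and $\varepsilon\in[0,1]$, the map $\mathcal Z_\varepsilon$ is a $\frac12$-contraction of the ball $|s|_r\le2C_0$.

Let $s_\varepsilon$ be its fixed point for $r=r_0$. Its restrictions are the fixed points for smaller $r$. Put $f^\varepsilon=W_\varepsilon(\cdot\,;f^{\rm in},s_\varepsilon)$. This function is real for real $x$, and for $\varepsilon>0$ it solves (2). Take $T=r_0/(4L)$.

**Step 4: the rate.** The function $s_0$ is bounded on the domain with $r=3r_0/4$. Put $s'=\mathcal Z_\varepsilon s_0$. On the domain with $r=r_0/2$, (26) and Cauchy's estimate give
$$\|s'-s_0\|+\|\nabla(s'-s_0)\|\le Cm(t).$$
Since $\int m\,dt\le C\varepsilon$, (27) yields $|\mathcal Z_\varepsilon s'-s'|_{r_0/2}\le C\varepsilon$. By contraction, $|s_\varepsilon-s'|_{r_0/2}\le C\varepsilon$. Thus $\int_0^t\|s_\varepsilon-s_0\|\le C\varepsilon$. The Lipschitz bound for $W_\varepsilon$ and (26) now give $\|f^\varepsilon-f^0\|\le Cm(t)$.

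**Step 5: the limit.** We have $f^0(0)=\rho^{\rm in}F_{\Omega^{\rm in}}$ and
$$\partial_tf^0=D\Psi_\infty(f^0)s_0,\qquad s_0=-cv\cdot\nabla_xf^0 .$$
The map $\Psi_\infty$ is a retraction onto the manifold of equilibria. At each $x$, this ordinary differential equation is therefore tangent to that manifold, and uniqueness gives $f^0=\rho F_\Omega$.

At a real equilibrium, $D\Psi_\tau=e^{\tau\mathcal L}$. Since $\Lambda\mathcal L=0$, we get $\Lambda D\Psi_\infty=\Lambda$. Hence $\Lambda(\partial_t+cv\cdot\nabla_x)f^0=0$. By (15) and (16), this is (3) with $k=\phi=0$. ∎
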